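\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\Ahat{\widehat{A}}
\newcommand\cA{\mathcal{A}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\bbC{\mathbb{C}}
\newcommand\bbQ{\mathbb{Q}}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\Td{\operatorname{Td}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Id{\operatorname{Id}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SU{\operatorname{SU}}
\newcommand\PU{\operatorname{PU}}
\newcommand\inda{\operatorname{ind}_{\mathrm{a}}}
\newcommand\Kc{K_{\mathrm{c}}}

\begin{document}
\title{Fractional index by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

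\begin{abstract}
We give a short proof of the formula of Mathai, Melrose and Singer for the
fractional analytic index of a projective elliptic pseudodifferential
operator. Couple the operator to the $k$th tensor power of a projective
bundle, and divide the index by the rank of this power. A pointwise
cancellation shows that the result is a polynomial in $k$. For a suitable
bundle and infinitely many $k$ the coupled operator is an ordinary one, so
the polynomial is determined by the classical Atiyah--Singer theorem. Its
value at $k=0$ is the fractional index. The argument applies in every
dimension, with or without an orientation.
\end{abstract}
\maketitle

The index of an elliptic operator $A$ on a closed manifold $Z$ can be
computed from a parametrix $Q$ as $\Tr(\Id-QA)-\Tr(\Id-AQ)$. Mathai, Melrose
and Singer \cite{MMS2} observed that this expression retains its meaning when
the bundles involved are only projective bundles, associated to an Azumaya
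bundle $\cA$. There are then no sections for $A$ to act on, but kernels
supported near the diagonal can still be composed and traced. They proved
that the resulting number is
\begin{equation}
\inda(A)=\int_{T^*Z}\Td(T^*Z)\wedge\Ch_{\cA}(\sigma(A)).
\label{main}
\end{equation}
It is rational and need not be an integer. For the projective Dirac operator
on $\bbC P^2$, for example, it is $-\frac18$.

The proof in \cite{MMS2} has several stages. Homotopy invariance is derived
from the residue trace and a trace defect formula. Dirac operators are
handled by a truncated heat kernel, a substitute for the McKean--Singer
formula, and the local index theorem. Twisted signature operators are then
shown to span twisted K-theory rationally, and the answer is compared with
the classical index formula. Odd dimensions call for a further suspension
argument, which is outlined there. Melrose \cite{Melrose} follows the same
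plan for local line bundles.

A second route goes through transversally elliptic operators \cite{Atiyah2}.
In \cite{MMS3} the fractional index is identified with a coefficient of an
equivariant index, which is a distribution on $\SU(N)$. Paradan
\cite{Paradan} computes this distribution from the Berline--Paradan--Vergne
formula and so recovers \eqref{main}. For the Dirac operator Yamashita
\cite{Yamashita} had computed it, by harmonic analysis on $\SU(N)$, from the
indices of ordinary Clifford modules. His argument is the closest to ours,
since it too recovers the fractional index from integral ones.

In this paper \eqref{main} is deduced directly from the classical formula.
If $\sigma$ is an elliptic symbol and $V$ is a projective bundle of rank
$r$, we show that
\[
p(k)=r^{-k}\inda(\sigma\otimes V^{\otimes k})
\]
is a polynomial in $k$. To see this, cover $Z$ by $M$ balls and couple the
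operator to $M$ copies of $V$, making the $a$th coupling trivial over the
$a$th ball. The $M$th finite difference of $p$ is then the integral of a sum
of densities which cancel in pairs at every point. For a suitable $V$ the
twisting disappears when $k$ lies in an arithmetic progression, and there the
Atiyah--Singer theorem evaluates $p(k)$. This determines $p(0)$.

The only index theorem used is thus the untwisted one, which is also an input
in \cite{MMS2}. The remaining analysis consists of the principal symbol
calculus and the identity $\Tr(PQ)=\Tr(QP)$. We need no regularized traces,
heat kernels, transversal ellipticity or generators for K-theory, and we take
only definitions from \cite{MMS2}. Several of the ingredients are familiar.
The trace formula \eqref{powers} is that of Calder\'on, Fedosov and
H\"ormander. Its use with kernels concentrated near the diagonal, and coupled
there to a bundle, is in the spirit of \cite{CGM,CM}. The cancellation
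imitates the proof, by a finite cover, that a virtual bundle of rank zero is
nilpotent in K-theory \cite{Atiyah1}, and the polynomial $p$ is an analogue
of Snapper's \cite{Snapper}.

Projective bundles and their operators are described in local terms in
Section~\ref{Kernels}. In Section~\ref{Analytic} the index is written as the
integral of a local density, and the polynomial property is proved in
Section~\ref{Powers}. The index formula, with its K-theoretic form and its
twisting by line bundles, follows in Section~\ref{Index}. The last section
treats Dirac operators and an example.

\section{Projective bundles and kernels}\label{Kernels}

Let $Z$ be a closed Riemannian manifold of dimension $n\ge1$. Working on each
component separately, we assume that it is connected. Cover $Z$ by small
geodesically convex balls $U_1,\dots,U_M$, and choose compact sets
$Z_a\subset U_a$ whose interiors still cover. Fix $\lambda>0$ so small that,
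for every $x\in Z$, the open ball $D(x)$ of radius $\lambda$ about $x$ lies
in some $Z_a$.

\begin{definition}\label{bundle}
A \emph{projective bundle} $E$ of rank $r$ and \emph{twist} $\theta$ is a
collection of smooth maps $e_{ab}:U_a\cap U_b\to\GL(r,\bbC)$ with
\[
e_{aa}=\Id,\qquad e_{ab}e_{bc}=\theta_{abc}\,e_{ac},
\]
where each $\theta_{abc}$ is a constant root of unity.
\end{definition}

Twists multiply under tensor product, every twist satisfies $\theta^N=1$ for
some $N\ge1$, and a projective bundle of twist $1$ is an ordinary vector
bundle. If $E$ and $F$ have the same twist, the rule
\begin{equation}
T_a(x,y)=f_{ab}(x)\,T_b(x,y)\,e_{ab}(y)^{-1}
\label{glue}
\end{equation}
for matrix-valued functions on the sets $U_a^2=U_a\times U_a$ satisfies the
cocycle condition, because the constants $\theta_{abc}$ cancel. It defines an
ordinary vector bundle $\Hom(E,F)$ over the neighborhood $W=\bigcup_aU_a^2$
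of the diagonal. Its restriction to the diagonal is written $\hom(E,F)$. By
\eqref{glue}, a matrix product $T'(x,y)T(y,z)$ has the same meaning in every
$U_a$ containing $x$, $y$ and $z$. Likewise $\Id$ and $\tr$ are well defined
on $\hom(E,E)$.

\begin{remark}\label{dictionary}
This includes all the bundles of \cite{MMS2}. Let $\cA$ be an Azumaya bundle
of $N\times N$ matrix algebras and $\cP$ its principal $\PU(N)$-bundle of
trivializations. A projective bundle associated to $\cA$ is a projection in a
matrix algebra over the sections of $\cA$. Equivalently, it is an
$\SU(N)$-equivariant bundle $\tilde E$ over $\cP$ on which the center acts by
its standard character. The $\tilde L$-twisted bundles of \cite{MMS2} are the
products $\tilde E\otimes\tilde L$ with an $\SU(N)$-equivariant line bundle
$\tilde L$ over $\cP$, on which the center may act by any character.

Choose sections $s_a$ of $\cP$ over slightly larger balls, and write
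$s_a=g_{ab}s_b$ with $g_{ab}$ smooth, $\SU(N)$-valued and $g_{aa}=1$. Then
$g_{ab}g_{bc}g_{ac}^{-1}$ takes values in the finite center, so it is
constant. In frames of the bundles $s_a^*\tilde E$ the action of $g_{ab}$
therefore gives maps $e_{ab}$ as in Definition~\ref{bundle}; compare
\cite{MMS1}. In the same way $\tilde L$ gives a projective bundle of rank
one. We denote it by $L^{1/N}$, since its $N$th power is an ordinary line
bundle $L$.

The homomorphism bundle of \cite{MMS2} is by definition the quotient of
$\tilde F\boxtimes\tilde E^*$, near the diagonal of $\cP\times\cP$, by the
action of pairs of nearby elements of $\SU(N)$. For $x$ close to $y$ the pair
$(g_{ab}(x),g_{ab}(y))$ is of this kind. So the transition maps of that
bundle are \eqref{glue}, and its composition law is the matrix product.
\end{remark}

Fix $\epsilon>0$ with $(2n+4)\epsilon<\lambda$, and let $\Omega_R$ be the
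density bundle of the second factor of $Z^2$. The space
$\Psi^m_\epsilon(Z;E,F)$ of \emph{projective pseudodifferential operators}
consists of the distributional sections of $\Hom(E,F)\otimes\Omega_R$ which
have compact support in $\{d(x,y)<\epsilon\}$ and which, on each $U_a^2$, are
kernels of classical pseudodifferential operators of order $m$. Three
properties are inherited from the usual calculus on the $U_a$.

\smallskip
\emph{Symbols.} The principal symbol $\sigma(A)$ is a section of
$\pi^*\hom(E,F)$ over $T^*Z\setminus0$, homogeneous of degree $m$, where
$\pi:T^*Z\to Z$ is the projection. Every such section occurs: split it by a
partition of unity, quantize each piece with compact support in a set
$U_a^2$, cut off near the diagonal and add. Multiplying a kernel by a smooth
function $\tau(x,y)$ multiplies the symbol by $\tau(x,x)$.

\smallskip
\emph{Products.} We shall use products of at most $2n+3$ operators. By the
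choice of $\epsilon$, when the first variable is near $x$ the composition
integral involves only the restrictions of the kernels to $D(x)^2$. The
product is thus defined by ordinary composition in any $U_a\supset D(x)$. It
is associative, orders add and symbols multiply.

\smallskip
\emph{Traces.} An operator $R$ from $E$ to $E$ of order at most $-n-1$ has a
continuous kernel, and we put $\Tr R=\int_Z\tr R(x,x)$. For the products just
described,
\begin{equation}
\Tr(PQ)=\Tr(QP)\quad\text{if }\operatorname{ord}P+\operatorname{ord}Q\le-n-1.
\label{trace}
\end{equation}
Indeed, by a partition of unity we may replace $P$ by $\phi P$, with $\phi$
supported in a ball of radius $\epsilon$. The kernels of $P$, $PQ$ and $QP$
are then supported in a single $Z_a^2$. Neither product changes if $Q$ is
replaced by $\psi Q\psi$, where $\psi\in C^\infty_{\mathrm c}(U_a)$ equals $1$
near $Z_a$. Now \eqref{trace} is the usual identity for compactly supported
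operators on $U_a$.

\section{The analytic index}\label{Analytic}

Let $A\in\Psi^m_\epsilon(Z;E,F)$ be \emph{elliptic}, meaning that $\sigma(A)$
is invertible. Call $Q\in\Psi^{-m}_\epsilon(Z;F,E)$ a \emph{parametrix} if
$\Id-QA$ and $\Id-AQ$ have order at most $-n-1$, and set
\begin{equation}
\inda(A)=\Tr(\Id-QA)-\Tr(\Id-AQ).
\label{index}
\end{equation}
When the two remainders are smoothing this is the definition in \cite{MMS2}.
Cutting $A$ and $Q$ off closer to the diagonal changes them by smoothing
operators, which by \eqref{trace} does not affect \eqref{index}. So nothing
is lost by our choice of $\epsilon$.

\begin{lemma}\label{local}
Every elliptic $A\in\Psi^m_\epsilon(Z;E,F)$ has a parametrix, and $\inda(A)$
depends only on $\sigma(A)$. For any $B\in\Psi^{-m}_\epsilon(Z;F,E)$ with
$\sigma(B)=\sigma(A)^{-1}$,
\begin{equation}
\inda(A)=\Tr\big((\Id-BA)^{n+1}\big)-\Tr\big((\Id-AB)^{n+1}\big).
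\label{powers}
\end{equation}
\end{lemma}

\begin{proof}
Put $C=\sum_{j=0}^n(\Id-BA)^jB$. Then
\[
\Id-CA=(\Id-BA)^{n+1},\qquad \Id-AC=(\Id-AB)^{n+1}
\]
have order at most $-n-1$, so cutting $C$ off near the diagonal gives a
parametrix. If $Q$ is any parametrix, then
\[
C-Q=C(\Id-AQ)-(\Id-CA)Q
\]
has order at most $-m-n-1$. Hence $\Tr((C-Q)A)=\Tr(A(C-Q))$, and $Q$ may be
replaced by $C$ in \eqref{index}. This proves \eqref{powers} and the
independence of $Q$. Exchanging the roles of $A$ and $B$ in \eqref{powers}
gives $\inda(A)=-\inda(B)$. The same $B$ serves for all operators with symbol
$\sigma(A)$, so they all have the same index.
\end{proof}

We may therefore write $\inda(\sigma)$ for an elliptic symbol $\sigma$.

\section{Tensor powers}\label{Powers}

If $\sigma$ is an elliptic symbol from $E$ to $F$ and $V$ is a projective
bundle of any twist, let $\sigma\otimes V$ denote the elliptic symbol
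$\sigma\otimes\Id$ from $E\otimes V$ to $F\otimes V$. The following is the
main step.

\begin{proposition}\label{polynomial}
If $V$ has rank $r\ge1$, then
\[
p(k)=r^{-k}\inda(\sigma\otimes V^{\otimes k}),\qquad k=0,1,2,\dots,
\]
is a polynomial in $k$.
\end{proposition}

\begin{proof}
Let $I_b$ be the section of $\Hom(V,V)$ over $U_b^2$ given by the constant
identity matrix in the $b$th trivialization. It equals $\Id$ on the diagonal.
For each $a$, patch the $I_b$ together using a partition of unity on $W$
subordinate to the cover by $U_a^2$ and the sets $U_b^2\setminus Z_a^2$,
$b\ne a$. This gives a smooth section $\tau_a$ of $\Hom(V,V)$ over $W$ with
\begin{equation}
\tau_a(x,x)=\Id\ \text{ for all }x\in Z,\qquad
\tau_a=I_a\ \text{ on }Z_a^2.
\label{tau}
\end{equation}

Choose operators $A$ and $B$ with symbols $\sigma$ and $\sigma^{-1}$. For
each subset $J\subset\{1,\dots,M\}$ define kernels
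\[
A_J(x,y)=A(x,y)\otimes\bigotimes_{a\in J}\tau_a(x,y),\qquad
B_J(x,y)=B(x,y)\otimes\bigotimes_{a\in J}\tau_a(x,y).
\]
By the first part of \eqref{tau}, these are projective operators whose
symbols are $\sigma\otimes V^{\otimes|J|}$ and its inverse. So
Lemma~\ref{local} gives $p(|J|)=\int_Z\omega_J$, where $\omega_J$ is the
continuous density
\[
\omega_J(x)=r^{-|J|}\Big(\tr\,(\Id-B_JA_J)^{n+1}(x,x)
-\tr\,(\Id-A_JB_J)^{n+1}(x,x)\Big).
\]

Fix $x\in Z$, choose $a$ with $D(x)\subset Z_a$, and compute in the $a$th
trivialization. Suppose that $a\notin J$. By the second part of \eqref{tau},
on $D(x)^2$ we have
\[
A_{J\cup\{a\}}=A_J\otimes\Id_{\bbC^r},\qquad
B_{J\cup\{a\}}=B_J\otimes\Id_{\bbC^r},
\]
up to the order of the tensor factors. The densities at $x$ depend only on
these restrictions. The extra factor multiplies both traces by $r$, and
therefore
\[
\omega_{J\cup\{a\}}(x)=\omega_J(x).
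\]
Thus the terms of $\sum_J(-1)^{|J|}\omega_J(x)$ cancel in pairs. This sum does
not involve the choice of $a$, and it vanishes at every $x$. Integrating,
\[
\sum_{j=0}^M(-1)^j\binom Mj\,p(j)=0.
\]
The same identity for the symbol $\sigma\otimes V^{\otimes k}$ reads
$\sum_j(-1)^j\binom Mj\,p(k+j)=0$, for every $k\ge0$. So the $M$th finite
difference of $p$ is zero, and $p$ is a polynomial of degree less than $M$.
\end{proof}

\section{Index formula}\label{Index}

We first recall the Chern--Weil description of the Chern character. A
connection on a projective bundle $E$ is a family of connections $\nabla_a$
on the trivial bundles over the $U_a$, intertwined by the $e_{ab}$. Since the
twist is constant, a partition of unity $\{\phi_b\}$ provides one, namely
$\nabla_a=\sum_b\phi_b\,e_{ab}\circ d\circ e_{ab}^{-1}$. The curvature $R$ is a
global $2$-form with values in $\hom(E,E)$, and $\Ch(E)$ is the class of
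$\tr\exp(iR/2\pi)$.

For an elliptic symbol $\sigma$, take connections on $\pi^*E$ and $\pi^*F$
which are intertwined by $\sigma$ outside a compact set. The difference of
their Chern character forms has compact support in $T^*Z$, and its class is
$\Ch(\sigma)$. The usual transgression formula shows that these classes do not
depend on the connections. For bundles associated to $\cA$ they give the
twisted Chern character $\Ch_{\cA}$, a homomorphism on twisted K-theory; see
\cite{MMS1} and \cite[\S3]{Paradan}. Using tensor product connections we
obtain
\begin{equation}
\Ch(\sigma\otimes V)=\Ch(\sigma)\wedge\pi^*\Ch(V).
\label{product}
\end{equation}

Orient $T^*Z$ by $(\sum d\xi_j\wedge dx_j)^n$, and let $\Td(T^*Z)$ be the
pull-back of the Todd class of $TZ\otimes\bbC$. The classical theorem
\cite[Theorem 2.12]{AS} states that, for an elliptic pseudodifferential
operator $P$ between ordinary vector bundles over any closed manifold,
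\begin{equation}
\dim\ker P-\dim\operatorname{coker}P
=\int_{T^*Z}\Td(T^*Z)\wedge\Ch(\sigma(P)).
\label{classical}
\end{equation}
When the twist is $1$, a projective operator is an ordinary operator, its
kernel being extended by zero to $Z^2$. Products and traces are then the usual
ones, and \eqref{index} is the left side of \eqref{classical} by the standard
trace formula for the Fredholm index \cite[Proposition 19.1.14]{Hormander}.

\begin{theorem}\label{formula}
Let $E$ and $F$ be projective bundles with the same twist over a closed
manifold $Z$. For every elliptic $A\in\Psi^m_\epsilon(Z;E,F)$ the index is
rational, and
\[
\inda(A)=\int_{T^*Z}\Td(T^*Z)\wedge\Ch(\sigma(A)).
\]
\end{theorem}

\begin{proof}
We may assume that $E$ has rank $r\ge1$. Let $\theta$ be its twist, with
$\theta^N=1$. Put $\sigma=\sigma(A)$ and
\[
p(k)=r^{-k}\inda(\sigma\otimes E^{\otimes k}),\qquad
q(k)=r^{-k}\int_{T^*Z}\Td(T^*Z)\wedge\Ch(\sigma\otimes E^{\otimes k}).
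\]
By Proposition~\ref{polynomial}, $p$ is a polynomial. Write $\Ch(E)=r(1+u)$,
where $u$ has only terms of positive degree. By \eqref{product},
\[
q(k)=\sum_{j=0}^n\binom kj\int_{T^*Z}\Td(T^*Z)\wedge\Ch(\sigma)\wedge\pi^*u^j
\]
is a polynomial too.

The bundles $E\otimes E^{\otimes k}$ and $F\otimes E^{\otimes k}$ have twist
$\theta^{k+1}$, so they are ordinary vector bundles whenever $N$ divides
$k+1$. For these infinitely many $k$, \eqref{classical} gives
$p(k)=q(k)\in\bbQ$. Hence $p$ and $q$ are the same polynomial, and by Lagrange
interpolation its coefficients are rational. Now set $k=0$.
\end{proof}

Specializing to the bundles of Remark~\ref{dictionary} gives the main theorem
of \cite{MMS2}, together with the extensions stated after it there.

\begin{theorem}[Mathai--Melrose--Singer]\label{MMS}
Let $\cA$ be an Azumaya bundle over a closed manifold $Z$, of any dimension
and not necessarily orientable. The analytic index induces a homomorphism
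$\inda:\Kc^0(T^*Z;\pi^*\cA)\to\bbQ$, with $\inda([\sigma(A)])=\inda(A)$, and
\begin{equation}
\inda(b)=\int_{T^*Z}\Td(T^*Z)\wedge\Ch_{\cA}(b)
\quad\text{for all }b\in\Kc^0(T^*Z;\pi^*\cA).
\label{K}
\end{equation}
For an elliptic operator $A$ between $\tilde L$-twisted projective bundles,
\begin{equation}
\inda(A)=\int_{T^*Z}\Td(T^*Z)\wedge\Ch_{\cA}(\sigma(A))\wedge
\pi^*\exp\big(\tfrac1Nc_1(L)\big).
\label{L}
\end{equation}
\end{theorem}

\begin{proof}
The right side of \eqref{K} is a homomorphism. By Theorem~\ref{formula} its
value on $[\sigma(A)]$ is the rational number $\inda(A)$. So for the first
statement we need only recall why every $b$ is a symbol class. By excision,
$b$ is represented by two projections in a matrix algebra over the sections
of $\pi^*\cA$ on the unit ball bundle, together with an isomorphism between
their ranges over the sphere bundle. Homotopic projections are equivalent, so
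by radial contraction both may be taken to be pulled back from $Z$.
Approximating the data by smooth data, and extending the isomorphism
homogeneously, gives an elliptic symbol of class $b$.

In the $\tilde L$-twisted case the bundles are $E\otimes L^{1/N}$ and
$F\otimes L^{1/N}$, with $E$ and $F$ associated to $\cA$. The symbol is
$\sigma\otimes L^{1/N}$ for a unique symbol $\sigma$ from $E$ to $F$, and
$\Ch_{\cA}(\sigma(A))$ means $\Ch(\sigma)$. The curvature of $L$ is $N$ times
that of $L^{1/N}$, so $\Ch(L^{1/N})=\exp(\frac1Nc_1(L))$. Now \eqref{L}
follows from Theorem~\ref{formula} and \eqref{product}.
\end{proof}

\begin{remark}
Homotopy invariance of the projective index was not used. It is a consequence
of the formula.
\end{remark}

\section{Dirac operators and a fraction}\label{Dirac}

Let $Z$ be oriented and of even dimension. Lifting the transition maps of the
oriented orthonormal frame bundle to $\operatorname{Spin}(n)$ defines the
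projective spin bundle $S=S^+\oplus S^-$, whose twist takes the values
$\pm1$. Let $E$ be a unitary projective bundle with connection. The coupled
Dirac operators on the $U_a$ are intertwined by the transition maps of
$S\otimes E$, so their kernels define a projective operator $\eth_E^+$ from
$S^+\otimes E$ to $S^-\otimes E$. Interpolation also gives the formula of
\cite{MMS2} for its index in the usual form.

\begin{theorem}\label{dirac}
$\displaystyle\inda(\eth_E^+)=\int_Z\Ahat(Z)\wedge\Ch(E).$
\end{theorem}

\begin{proof}
Let $V=S\otimes E$, regarded as ungraded, and let $r$ be its rank. The symbol
of $\eth^+_{E\otimes V^{\otimes k}}$ is $\sigma(\eth_E^+)\otimes V^{\otimes k}$.
So, as before, both sides of
\[
r^{-k}\inda(\eth^+_{E\otimes V^{\otimes k}})
=r^{-k}\int_Z\Ahat(Z)\wedge\Ch(E)\wedge\Ch(V)^k
\]
are polynomials in $k$. For infinitely many $k$ the bundle
$\mathcal E=S\otimes E\otimes V^{\otimes k}$ is an ordinary Clifford module,
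and its twisting curvature is the curvature of $E\otimes V^{\otimes k}$. For
these $k$ the two sides agree, since for a Clifford module the classical index
formula reads $\int_Z\Ahat(Z)\wedge\Ch(\mathcal E/S)$, with
$\Ch(\mathcal E/S)$ the Chern character of the twisting curvature
\cite[Theorem 4.3]{BGV}. Hence they agree at $k=0$.
\end{proof}

The projective $\operatorname{spin}_{\bbC}$ Dirac operators of \cite{MMS2} are
included. Replacing $E$ by $(L')^{1/2}\otimes E\otimes L^{1/N}$ multiplies the
integrand by $\exp(\frac12c_1(L')+\frac1Nc_1(L))$.

On $\bbC P^2$ the polynomial can be written down. The complex structure gives
$\Lambda^{0,*}=S\otimes\cO(3)^{1/2}$, where $\cO(3)^{1/2}$ is a projective
bundle of rank one. Take $V=\cO(3)^{1/2}\otimes\cO(-1)$, so that
$V^{\otimes2}=\cO(1)$. For $k=2j+3$ with $j\ge0$ we have
$S\otimes V^{\otimes k}=\Lambda^{0,*}\otimes\cO(j)$, and the coupled symbol is
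that of the Dolbeault operator of $\cO(j)$. Its index is the dimension of the
space of homogeneous polynomials of degree $j$ in three variables. Thus
\[
p(k)=\frac{(j+1)(j+2)}2=\frac{k^2-1}8 .
\]
By Proposition~\ref{polynomial} the last expression is valid for all $k\ge0$,
and at $k=0$ it gives $\inda(\eth^+)=-\frac18$.

\begin{thebibliography}{99}

\bibitem{Atiyah1}
M.F. Atiyah, \emph{K-theory}, W.A. Benjamin, New York, 1967.

\bibitem{Atiyah2}
M.F. Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in
Math., vol.~401, Springer-Verlag, Berlin, 1974.

\bibitem{AS}
M.F. Atiyah and I.M. Singer, \emph{The index of elliptic operators, III},
Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem{BGV}
N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac
operators}, Springer-Verlag, Berlin, 1992.

\bibitem{CGM}
A. Connes, M. Gromov and H. Moscovici, \emph{Conjecture de Novikov et
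fibr\'es presque plats}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{310}
(1990), 273--277.

\bibitem{CM}
A. Connes and H. Moscovici, \emph{Cyclic cohomology, the Novikov conjecture
and hyperbolic groups}, Topology \textbf{29} (1990), 345--388.

\bibitem{Hormander}
L. H\"ormander, \emph{The analysis of linear partial differential operators},
vol.~3, Springer-Verlag, Berlin, 1985.

\bibitem{MMS1}
V. Mathai, R.B. Melrose and I.M. Singer, \emph{The index of projective
families of elliptic operators}, Geom. Topol. \textbf{9} (2005), 341--373.

\bibitem{MMS2}
V. Mathai, R.B. Melrose and I.M. Singer, \emph{Fractional analytic index},
J. Differential Geom. \textbf{74} (2006), 265--292, arXiv:math/0402329.

\bibitem{MMS3}
V. Mathai, R.B. Melrose and I.M. Singer, \emph{Equivariant and fractional
index of projective elliptic operators}, J. Differential Geom. \textbf{78}
(2008), 465--473.

\bibitem{Melrose}
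R.B. Melrose, \emph{Star products and local line bundles}, Ann. Inst. Fourier
\textbf{54} (2004), 1581--1600.

\bibitem{Paradan}
P.-E. Paradan, \emph{Index of projective elliptic operators}, 2016,
arXiv:1610.05570.

\bibitem{Snapper}
E. Snapper, \emph{Multiples of divisors}, J. Math. Mech. \textbf{8} (1959),
967--992.

\bibitem{Yamashita}
M. Yamashita, \emph{Index character associated with the projective Dirac
operator}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2923--2932.

\end{thebibliography}
\end{document}
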